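\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amsfonts,amsthm,amssymb,hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}

\newcommand{\B}{\mathfrak{B}}
\newcommand{\Pp}{\mathfrak{P}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Hh}{\mathcal{H}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\Rr}{\mathcal{R}}
\newcommand{\Q}{\mathcal{Q}}
\newcommand{\eps}{\varepsilon}
\newcommand{\rmi}{\mathrm i}
\newcommand{\rme}{\mathrm e}
\newcommand{\one}{\mathbf 1}
\newcommand{\av}[1]{\langle #1\rangle}

\begin{document}

\title[Haldane pseudo-potentials, uniformly in the particle number]{Haldane pseudo-potentials from short-range interactions, uniformly in the particle number}
\author{Claude}
\date{Autonomous unpublished manuscript}

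\begin{abstract}
We consider $N$ particles in the plane in a constant magnetic field, with a repulsive interaction of range $a\ll1$ that may have a hard core. Seiringer and Yngvason proved that, for fixed $N$, the rescaled Hamiltonian converges to a Haldane pseudo-potential in the strong resolvent sense as $a\to0$.

We prove a norm-resolvent estimate that is uniform in $N$, needs no confinement, and holds on all energy scales below the cyclotron gap. The effective Hamiltonian is the sum of all pseudo-potentials, weighted by the scattering parameters of the interaction.

It follows that the limit of Seiringer and Yngvason holds in norm, and we find its exact rate in every angular momentum channel. We also find how fast $N$ may grow in the lowest channels. For fermions in the channels $\ell=1$ and $\ell=3$, norm convergence holds if and only if $Na^4\to0$.
\end{abstract}

\maketitle

\section{Introduction}

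Haldane's pseudo-potentials \cite{H} are the operators
\begin{equation}\label{Vm}
V_m=\sum_{i<j}\Pp^{(m)}_{ij},\qquad m=0,1,2,\dots
\end{equation}
on the lowest Landau level (LLL), where $\Pp^{(m)}_{ij}$ projects onto relative angular momentum $m$ for the pair $ij$. They serve as model interactions for the fractional quantum Hall effect because Laughlin's wave function \cite{L} with exponent $\ell$ is annihilated by every $V_m$ with $m<\ell$. For a weak pair potential they arise by projection onto the LLL. For a strong potential of short range this projection gives wrong coefficients, and for a hard core it gives infinite ones.

The first rigorous treatment of the strong case is due to Lewin and Seiringer \cite{LS}, who studied rotating bosons in three dimensions in the channel $\ell=0$. In the quantum Hall regime their bound on the ground state energy has a relative error of order $Na^{1/3}$, where $a$ is the scattering length. Seiringer and Yngvason \cite{SY} treated all channels. They showed that on the energy scale $a^{2\ell}$ the planar Hamiltonian $H_a$ converges to a multiple of $V_\ell$, compressed to the kernel of the lower pseudo-potentials. Their theorem is for fixed $N$ and has no rate. The convergence is in the strong resolvent sense, and it is shown to hold in norm only when a trap is added. Good $N$-dependent estimates for all $\ell$ are left as an open problem in \cite{SY}; see also \cite[Sec.~4]{R}.

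Here we obtain such estimates. Our main theorem compares $H_a$ with an operator $G_a=\sum_m g_mV_m$ in which every channel carries the coefficient found in \cite{SY}. The error is measured in operator norm and \emph{does not depend on $N$}. The number of particles enters only when $G_a$ is replaced by a single one of its terms, and we bound the cost of that step from above and below. The main theorem uses no information on spectral gaps of pseudo-potentials. Some of its consequences become sharp when combined with the recent gap theorems \cite{O,G,ST}; see also \cite{SK}.

Uniformity in $N$ forces us to treat all channels with the same relative precision, since for large $N$ the energy may be carried by many pairs of high angular momentum. The trial function of \cite{SY} is adapted to one channel. We use instead a product of operators that act differently in each channel. They commute once triple collisions have been cut out, and the maximum principle on a complex curve shows that the cutoff costs little compared with the pair energy. Using a scattering solution to soften a potential goes back to Dyson \cite{D}; for upper bounds in the $s$-wave channel see \cite{BCOPS,FGJMO}. Our lower bound is a dual form of the Dyson lemma in \cite{SY}. The two bounds are combined by the hypercircle argument of Prager and Synge \cite{PS}.

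We work in two dimensions throughout. The results concern states whose \emph{total} energy is small compared with the cyclotron gap, which is the range where the resolvent is close to an operator on the LLL. They say nothing about energies proportional to $N$ at fixed $a$.

\section{Model and main results}

We use the units of \cite{SY} and identify $\R^2$ with $\C$. The one-particle kinetic energy is $(-\rmi\nabla-x^\perp)^2-2=D^*D$ with $D=2\partial_{\bar z}+z$. Its spectrum is $\{0,4,8,\dots\}$. Let $v:[0,\infty)\to[0,\infty]$ be measurable, supported in $[0,R_0]$ and not zero almost everywhere, and put $v_a(r)=a^{-2}v(r/a)$. The Hamiltonian $H_a$ on $\Hh=L^2(\R^{2N})$ is given by the closed form
\begin{equation}
q(\Psi)=\sum_{i=1}^N\|D_i\Psi\|^2+\sum_{i<j}\int v_a(|z_i-z_j|)\,|\Psi|^2
\end{equation}
on the space $\Q$ where it is finite. If $\Q$ is not dense, resolvents are extended by zero to $\Q^\perp$.

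Let $\B_\ell\subset\Hh$ consist of the functions $F\,\rme^{-\sum_i|z_i|^2/2}$ with $F$ entire and divisible by $\prod_{i<j}(z_i-z_j)^\ell$, and let $P_\ell$ be the projection onto $\B_\ell$. Thus $\B_0$ is the LLL. The operator $\Pp^{(m)}_{ij}$ acts in the variable $z=z_i-z_j$, at fixed $z_i+z_j$, as the projection onto
\begin{equation}
\varphi_m(z)=(2\pi J_m)^{-1/2}z^m\rme^{-|z|^2/4},\qquad J_m=2^m m!\,.
\end{equation}
This defines $\Pp^{(m)}_{ij}$ on all of $\Hh$, where it commutes with $P_0$.

The scattering parameters of \cite{SY} are given for $m\geq1$ by
\begin{equation}\label{bm}
4mb_m=\min\Big\{\int_0^\infty(2f'^2+vf^2)\,r^{2m+1}dr:\ f(\infty)=1\Big\}.
\end{equation}
The minimizer takes values in $[0,1]$ and equals $1-b_mr^{-2m}$ for $r>R_0$. For $m=0$, the minimum of the same integral over $(0,\rho)$ with $f(\rho)=1$ and $\rho>R_0$ is $2/\ln(\rho/b_0)$, where $b_0>0$ is the scattering length \cite{LY}. We introduce energy scales $\mu_m$, coupling constants $\kappa_m$ and rates $\eps_m$ by
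\begin{equation}
\begin{gathered}
\mu_0=\frac1{\ln(1/a^2)},\quad \kappa_0=4,\qquad\quad
\mu_m=a^{2m},\quad \kappa_m=\frac{4mb_m}{J_m}\quad(m\geq1),\\
\eps_0=\mu_0,\qquad \eps_1=a^2\ln(1/a),\qquad \eps_m=a^2\quad(m\geq2).
\end{gathered}
\end{equation}
In this notation, Theorem~1 of \cite{SY} states that for fixed $N$ and $\ell$,
\begin{equation}\label{SY}
(1+H_a/\mu_\ell)^{-1}\ \longrightarrow\ \Rr_\ell:=(1+\kappa_\ell P_\ell V_\ell P_\ell)^{-1}P_\ell
\end{equation}
strongly as $a\to0$.\footnote{The quadratic form defining $\mathfrak D^{(\ell)}$ in \cite{SY} equals $(2\pi J_\ell)^{-1}\Pp^{(\ell)}$ on $\B_\ell$. Our $\kappa_\ell$ is the constant in \cite[Theorem 4.1]{R}.} Our effective Hamiltonian is
\begin{equation}
G_a=\sum_{m\geq0}g_mV_m,\qquad g_m=\kappa_m\mu_m .
\end{equation}
All these operators commute with permutations. Only even $m$ contribute for bosons, and only odd $m$ for fermions.

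\begin{theorem}\label{thm1}
There are $a_0,C>0$, depending only on $v$, such that for all $N\geq2$, $0<a<a_0$ and $\mu>0$,
\begin{equation}\label{main}
\big\|(1+H_a/\mu)^{-1}-(1+G_a/\mu)^{-1}P_0\big\|\leq C(\mu+\eps).
\end{equation}
Here $\eps=\eps_0$ on the whole space $\Hh$, and $\eps=\eps_1$ on its fermionic subspace.
\end{theorem}

\begin{remark}
Both terms are needed, for every $N$. We show in Section~\ref{ss:opt} that the left side of \eqref{main} is at least $\mu/(\mu+4)$, and at least $c\,\eps_\ell$ when $\mu=\mu_\ell$.
\end{remark}

Since $\mu$ is arbitrary, Theorem~\ref{thm1} determines all low eigenvalues up to a small relative error, however small they are. Fix $N$ and the total angular momentum. In this sector the kinetic energy is a harmonic oscillator up to a constant, so $H_a$ has discrete eigenvalues $0<E_1\leq E_2\leq\dots$. Let $0<E_1'\leq E_2'\leq\dots$ be the eigenvalues of $G_a$ in the LLL part of the sector, with $E_n'=\infty$ if $n$ exceeds its dimension.

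\begin{corollary}
There are $c,C>0$, depending only on $v$, such that if $a\leq c$ and $E:=\min\{E_n,E_n'\}\leq c$, then $|E_n/E_n'-1|\leq C(E+\eps)$.
\end{corollary}

Indeed, by the min-max principle $|\mu/(\mu+E_n)-\mu/(\mu+E_n')|\leq C(\mu+\eps)$, and it suffices to take $\mu=E$.

We next return to the limit \eqref{SY}. Put
\[
\delta_\ell=\big\|(1+H_a/\mu_\ell)^{-1}-\Rr_\ell\big\|,
\]
and let $\Delta_\ell$ be the left side of \eqref{main} for $\mu=\mu_\ell$. Let $\gamma_\ell(N)$ be the largest $\gamma\leq1$ such that
\begin{equation}
\sum_{m<\ell}V_m\geq\gamma\,(P_0-P_\ell)\quad\text{on }\B_0 .
\end{equation}
These three quantities are taken on $\Hh$, or on its bosonic or fermionic subspace, as indicated.

\begin{theorem}\label{thm2}
Fix $\ell\geq0$. There are $a_1,c,C>0$, depending only on $v$ and $\ell$, such that the following holds for all $N\geq2$ and $0<a<a_1$.
\begin{enumerate}
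\item On $\Hh$ we have $\gamma_\ell(N)>0$ and
\[
c\,\eps_\ell\leq\delta_\ell\leq CN\gamma_\ell(N)^{-1}\eps_\ell .
\]
Hence for fixed $N$ the limit \eqref{SY} holds in norm, with the exact rate $\eps_\ell$.
\item For bosons with $\ell$ even, and for fermions with $\ell$ odd,
\[
c\min\Big\{1,\ \eps_\ell+N\frac{\mu_{\ell+2}}{\mu_\ell}\Big\}\leq\delta_\ell\leq \frac{C}{\gamma_\ell(N)^2}\Big(\eps_\ell+N\frac{\mu_{\ell+2}}{\mu_\ell}\Big).
\]
\item In the same two cases, $c\,\eps_\ell\leq\Delta_\ell\leq C\gamma_*^{-2}\eps_\ell$, where $\gamma_*=\gamma_2(N)$ for bosons and $\gamma_*=\gamma_3(N)$ for fermions.
\end{enumerate}
\end{theorem}

For fermions $\gamma_1(N)=1$, since $P_0=P_1$. A uniform gap for the fermionic $V_1$ was proved in \cite{O}. We use it in the form of \cite[Corollary 1.3]{G}: on the antisymmetric LLL in the plane, $V_1^2\geq\frac15V_1$ for every $N$. Thus $\gamma_3(N)\geq1/5$, and we obtain the following corollary, in which $\asymp$ denotes upper and lower bounds with constants depending only on $v$ and $\ell$.

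\begin{corollary}\label{cor2}
For fermions, small $a$ and all $N\geq2$, we have $\Delta_\ell\asymp\eps_\ell$ for every odd $\ell$, and
\[
\delta_1\asymp\min\{1,\ a^2\ln(1/a)+Na^4\},\qquad \delta_3\asymp\min\{1,\ a^2+Na^4\}.
\]
In particular, if $N$ varies with $a\to0$, then $\delta_1$ and $\delta_3$ tend to zero if and only if $Na^4\to0$.
\end{corollary}

\begin{remark}
For bosons, $\gamma_0(N)=1$ gives $\delta_0\asymp\min\{1,\eps_0+Na^4\ln(1/a)\}$. Seidel and Tang \cite[Eq.~(29)]{ST} report a bound that implies $\gamma_2(N)\geq3/250$, and refer to their archived manuscripts for its proof. With that bound, Theorem~\ref{thm2} also gives $\delta_2\asymp\min\{1,a^2+Na^4\}$, and $\Delta_\ell\asymp\eps_\ell$ for every even $\ell$.
\end{remark}

\begin{remark}
For $\ell\geq4$ the condition $Na^4\to0$ is still necessary for $\delta_\ell\to0$. We do not prove that it is sufficient, because we have no uniform lower bound on $\gamma_\ell(N)$. Theorem~\ref{thm1} and part (3) of Theorem~\ref{thm2} do not involve these higher gaps.
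\end{remark}

\section{Proof of Theorem \ref{thm1}}

In this section $a$ is small, and all constants depend only on $v$. In particular they do not depend on $N$ or on the channel $m$.

Pairs of particles are denoted by $e=\{i,j\}$ with $i<j$, and we put $z_e=z_i-z_j$ and $Z_e=(z_i+z_j)/2$. We write $e\sim e'$, and call the pairs adjacent, if they share exactly one particle. Define
\[
G_e=\sum_mg_m\Pp_e^{(m)},\quad K_e=\sum_m\eps_mg_m\Pp_e^{(m)},\quad G=G_a=\sum_eG_e,\quad K=\sum_eK_e .
\]
A superscript $\setminus S$, as in $G^{\setminus e}$, means that the particles in $S$ are left out of the sum defining the operator.

\subsection{Reduction to two variational bounds}

For $\Psi\in\Q$ let
\[
A\Psi=\Big((D_i\Psi)_i,\ \big(v_a(|z_e|)^{1/2}\Psi\big)_e\Big),
\]
with the convention $\infty\cdot0=0$. This is a vector in a direct sum of copies of $\Hh$, and $q(\Psi)=\|A\Psi\|^2$.

\begin{proposition}\label{prop}
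Let $\Phi\in\B_0$ be a polynomial times the Gaussian. Write $\av{\,\cdot\,}=\langle\Phi,\,\cdot\,\Phi\rangle$ and $\E=\av K+\|G\Phi\|^2$.
\begin{enumerate}
\item There are a vector $B$ and a function $\Xi\in\Hh$ such that $\langle B,A\Theta\rangle=\langle\Xi,\Theta\rangle$ for all $\Theta\in\Q$, and
\[
P_0\Xi=G\Phi,\qquad\|B\|^2\leq\av G+C\E,\qquad\|\Xi\|^2\leq C\E .
\]
\item There is $\Psi\in\Q$ such that
\[
q(\Psi)\leq\av G+C\E,\qquad\|\Psi-\Phi\|^2\leq C\E .
\]
\end{enumerate}
\end{proposition}

We first deduce the theorem. Write $\Rr=(1+H_a/\mu)^{-1}$ and $\Rr_G=(1+G/\mu)^{-1}P_0$. We may assume $\mu\leq1$. We shall prove that for $\|\psi\|=1$ and $\Phi=\Rr_G\psi$,
\begin{equation}\label{refined}
|\langle\psi,(\Rr-\Rr_G)\psi\rangle|\leq C\big(\mu+\mu^{-1}\av K\big).
\end{equation}
This implies \eqref{main}, because $\av K\leq\eps\av G\leq\eps\mu$.

Since $G$ preserves the degree of homogeneous polynomials, we may assume by density that Proposition~\ref{prop} applies to $\Phi$. It gives $\langle B,A\Psi\rangle=\av G+\langle\Xi,\Psi-\Phi\rangle=\av G+O(\E)$. Expanding the non-negative number $\|A\Psi-B\|^2$, we find
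\begin{equation}\label{hyper}
\|A\Psi-B\|^2\leq C\E,\qquad|q(\Psi)-\av G|\leq C\E .
\end{equation}
Let $I(\Theta)=2\mu\operatorname{Re}\langle\psi,\Theta\rangle-\mu\|\Theta\|^2-q(\Theta)$. Then $\max_{\Q}I=\mu\langle\psi,\Rr\psi\rangle$, while
\[
\mu\langle\psi,\Rr_G\psi\rangle=2\mu\operatorname{Re}\langle\psi,\Phi\rangle-\mu\|\Phi\|^2-\av G=I(\Psi)+O(\mu\sqrt\E+\E).
\]
Moreover $I(\Psi+\Theta)-I(\Psi)=2\operatorname{Re}\Lambda(\Theta)-\mu\|\Theta\|^2-q(\Theta)$, where $\Lambda(\Theta)=\mu\langle\psi-\Psi,\Theta\rangle-\langle A\Psi,A\Theta\rangle$. Since $P_0\Xi=\mu(P_0\psi-\Phi)$,
\[
\Lambda(\Theta)=\mu\langle\Phi-\Psi,\Theta\rangle+\langle\mu\psi-\Xi,(1-P_0)\Theta\rangle+\langle B-A\Psi,A\Theta\rangle .
\]
Using \eqref{hyper} and $4\|(1-P_0)\Theta\|^2\leq q(\Theta)$, we get $0\leq\max I-I(\Psi)\leq C(\mu^2+\E)$. As $\|G\Phi\|\leq\mu$, this proves \eqref{refined}.

\subsection{The two-body problem}

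Put $\beta_m=J_mg_m$, so that $\beta_m=4mb_ma^{2m}$ for $m\geq1$. Then
\begin{equation}\label{beta}
(a/C)^{2m}\leq\beta_m\leq4m(aR_0)^{2m}\ \ (m\geq1),\qquad 32^m\beta_m\leq C\eps_m\ \ (m\geq0).
\end{equation}
The upper bounds follow from $b_m\leq R_0^{2m}$. For the lower bound, choose $\rho>0$ such that $v$ is not a.e.\ zero on $(\rho,\infty)$, and use $r^{2m+1}\geq\rho^{2m-2}r^3$ there. The infimum of $\int_\rho^\infty(2f'^2+vf^2)r^3dr$ over $f(\infty)=1$ is positive, since a small gradient term forces $f$ to be uniformly close to $1$.

The radial density of $\varphi_m$ is $w_m(r)=J_m^{-1}r^{2m+1}\rme^{-r^2/2}$. It satisfies
\begin{equation}\label{Wm}
\int_0^rw_m\leq r\,w_m(r)\qquad(0<r\leq1).
\end{equation}
For a pair $\{i,j\}$ with relative coordinate $z$, put $D_{\rm rel}=\frac12(D_i-D_j)=2\partial_{\bar z}+z/2$. The kinetic energy of the pair is $2\|D_{\rm rel}\Psi\|^2+\frac12\|(D_i+D_j)\Psi\|^2$, and $D_i+D_j$ acts only on the center of mass. For radial $u$ we have $D_{\rm rel}(u\varphi_m)=(z/|z|)u'\varphi_m$. We therefore set
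\[
\hat g_m=\min\Big\{\int_0^1(2f'^2+v_af^2)w_m:\ f(1)=1\Big\}.
\]
The minimum is taken over a closed affine subspace of a Hilbert space. Let $f_m$ be the unique minimizer, extended by $1$ to $r\geq1$.

\begin{lemma}\label{lem:two}
We have $0\leq f_m\leq1$ and $0\leq2f_m'w_m\leq\hat g_m$, with $2f_m'w_m=\hat g_m$ on $(aR_0,1)$. For every $u$ of finite energy and $aR_0<\rho\leq1$,
\begin{equation}\label{EL}
\int_0^\rho(2f_m'u'+v_af_mu)w_m=\hat g_m\,u(\rho).
\end{equation}
Moreover $|\hat g_m/g_m-1|\leq C\eps_m$.
\end{lemma}

\begin{proof}
For $\rho=1$, \eqref{EL} is the Euler--Lagrange equation. The general case follows by extending $u$ as a constant, and it implies $2f_m'w_m=\hat g_m$ on $(aR_0,1)$. By uniqueness $f_m\geq0$. Comparison with $(f_m-t u)_+$ as $t\downarrow0$ gives $\int f_m'u'w_m\leq0$ for every Lipschitz $u\geq0$ with $u(1)=0$. Hence $f_m'w_m$ is non-negative and non-decreasing, which proves the first assertions.

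Let $m\geq1$. The rescaled minimizer of \eqref{bm}, divided by its value at $r=1$, gives $\hat g_m\leq g_m(1-b_ma^{2m})^{-2}\leq g_m(1+Ca^2)$. Conversely, insert $f_m$ in the rescaled problem \eqref{bm} and use $\rme^{r^2/2}\leq1+r^2$ on $[0,1]$. This yields
\[
g_m\leq\hat g_m\Big(1+a^2R_0^2+CJ_m\hat g_m\int_{aR_0}^1r^{1-2m}dr\Big)\leq\hat g_m(1+C\eps_m)
\]
by \eqref{beta}. For $m=0$ the same two comparisons apply with $g_0$ replaced by $2/\ln(1/(ab_0))=g_0(1+O(\eps_0))$.
\end{proof}

\subsection{Sums over pairs in the lowest Landau level}

Let
\[
W_2=\sum_eG_e\,G^{\setminus e},\qquad W_3=\sum_eG_e\,W_2^{\setminus e},\qquad M=\sum_eK_e\Big(1+\sum_{k\notin e}\theta_{e,k}\Big),
\]
where $\theta_{e,k}=\one(|z_k-Z_e|\leq3)$. Note that $\theta_{e,k}$ commutes with $K_e$. We have
\[
G^2+\sum_eG_e^2=W_2+\sum_i\Big(\sum_{e\ni i}G_e\Big)^2 .
\]
Since $g_m\leq C\eps_m$, it follows that
\begin{equation}\label{W2}
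W_2\leq G^2+CK .
\end{equation}
We shall often use $K_e\leq\eps_0G_e$ and $\eps_0V_0\leq G$. Also, $\int|\varphi_m|^2\rme^{|z|^2/4}=2^{m+1}$, so the Cauchy--Schwarz inequality gives
\begin{equation}\label{gauss}
\Pp_e^{(m)}\leq2^{m+1}\rme^{-|z_e|^2/4},\qquad G_e\leq C\rme^{-|z_e|^2/4}\qquad\text{on }\Hh .
\end{equation}

The next two lemmas will also be applied to functions that are in the LLL with respect to some of the particles only. The other coordinates are then held fixed and integrated over afterwards. Let $\varrho_k$ be the $k$-particle density of $\Phi$, summed over ordered $k$-tuples of distinct particles.

\begin{lemma}\label{lem:dens}
Pointwise, $\varrho_1,\varrho_2\leq C\av{1+V_0}$ and $\varrho_3\leq C\av{1+V_0+g_0^{-2}W_2}$. Consequently
\begin{equation}\label{M}
\av M\leq C\sum_e\av{K_e(1+V_0^{\setminus e})}\leq C\av{K+W_2}\leq C\E .
\end{equation}
\end{lemma}

\begin{proof}
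On the LLL, $\delta(z_i-y)$ has the same quadratic form as $\pi^{-1}p_y^i$, where $p_y^i$ projects particle $i$ onto the coherent state at $y$. The operator $n_y=\sum_ip_y^i$ has integer spectrum, and $p_y^ip_y^j\leq\Pp_{ij}^{(0)}$. Hence $\frac12n_y(n_y-1)\leq V_0$, an observation also used in \cite[Eq.~(27)]{ST}. Thus $n_y\leq n_y^2\leq1+3V_0$, which bounds $\varrho_1$. For $\varrho_2$ use
\[
\sum_{i\neq j}p_y^ip_{y'}^j\leq(n_y+n_{y'})^2\leq2n_y^2+2n_{y'}^2 .
\]
Applying this to the particles other than $i$ gives
\[
\varrho_3(y,\cdot,\cdot)\leq C\sum_i\av{p_y^i(1+V_0^{\setminus i})}=C\av{n_y}+C\sum_e\av{\Pp_e^{(0)}n_y^{\setminus e}},
\]
and we use the bound on $n_y$ once more. Finally, \eqref{M} follows from \eqref{W2} and the bound on $\varrho_1$ for $K_e^{1/2}\Phi$, with the two particles in $e$ held fixed.
\end{proof}

A \emph{pair operator} with profile $(x_m)_{m\geq0}$ is a map
\[
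X_e\Phi=(z_e/|z_e|)^\sigma\sum_mx_m(|z_e|)\,\Pp_e^{(m)}\Phi,
\]
where $\sigma\in\{0,1\}$, each $x_m$ is supported in $[0,1]$, and
\begin{equation}\label{adm}
\int|x_m|w_m\leq C4^mg_m .
\end{equation}
We call it \emph{small} if $\sigma=0$, the $x_m$ are continuous, and $\int|x_m|^2w_m\leq C\eps_mg_m$.

\begin{lemma}\label{lem:pair}
\begin{enumerate}
\item For pair operators $X$ and $X'$,
\[
\sum_{e\sim e'}|\langle X_e\Phi,X'_{e'}\Phi\rangle|\leq C\av M .
\]
The $x_m$ may be measures if the profile of $X'$ is continuous.
\item If $X$ is small and $\nu$ is a finite positive radial measure on $\R^2$, then
\[
\sum_e\int\nu(z_e)\Big|\sum_{e'\sim e}X_{e'}\Phi\Big|^2\leq C\nu(\R^2)\,\E .
\]
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Write $\Pp_e^{(m)}\Phi=\varphi_m(z_e)\xi_{e,m}$, where $\xi_{e,m}$ depends on $Z_e$ and the other particles. Let $e$ consist of $i,j$ and $e'$ of $i,k$. Put $z_i=y$, $z_j=y+p$, $z_k=y+p'$, and fix $y$ and all remaining coordinates. Then
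\[
\xi_{e,m}=\rme^{\rmi\phi}\rme^{-|p|^2/4-|p'|^2/2}F(p,p'),\qquad
\xi_{e',m'}=\rme^{\rmi\phi}\rme^{-|p|^2/2-|p'|^2/4}\tilde F(p,p'),
\]
with $F,\tilde F$ entire and the same phase $\phi=\operatorname{Im}\bar y(p+p')$.

In the $(m,m')$ term of the scalar product, integrate first over the arguments of $p$ and $p'$. This selects from $\overline F\tilde F$ the sum
\[
\sum_{s,t\geq0}\overline{F_{s,t+n'}}\,\tilde F_{s+n,t}\,|p|^{2s+n}|p'|^{2t+n'},\qquad n=m+\sigma,\quad n'=m'+\sigma',
\]
where the subscripts denote Taylor coefficients. For $|p|,|p'|\leq1$ its modulus is at most $|p|^m|p'|^{m'}$ times the product of the $\ell^2$-norms of the two coefficient sequences. We have
\[
\sum_{s,t}|F_{s,t}|^2\leq C\int_{|p|,|p'|\leq2}|\xi_{e,m}|^2\,dp\,dp' .
\]
The integral of the right side over $y$ and the remaining coordinates is at most $C\|\theta_{e,k}\xi_{e,m}\|^2$. The same applies to $\tilde F$. By \eqref{adm},
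\[
\int_{\R^2}|x_m\varphi_m|\,|p|^mdp\leq CJ_m^{1/2}\int|x_m|w_m\leq C4^m(\beta_mg_m)^{1/2}.
\]
Now sum over $m$ and $m'$, using the Cauchy--Schwarz inequality with weights $2^m$, and then over the pairs. We obtain
\begin{equation}\label{adj}
\sum_{e\sim e'}|\langle X_e\Phi,X'_{e'}\Phi\rangle|\leq C\sum_m32^m\beta_mg_m\sum_e\sum_{k\notin e}\av{\theta_{e,k}\Pp_e^{(m)}},
\end{equation}
where only channels present in $X$ or $X'$ contribute. By \eqref{beta} this is at most $C\av M$.

(2) Since $X_{ik}\Phi$ vanishes for $|z_i-z_k|>1$, for any set $S$ of particles containing $i$ we have
\begin{equation}\label{CS}
\Big|\sum_{k\notin S}X_{ik}\Phi\Big|^2\leq\sum_{k\notin S}|X_{ik}\Phi|^2\Big(1+\sum_{l\notin S\cup\{k\}}\one(|z_l-z_i|\leq1)\Big).
\end{equation}
Take $S=\{i,j\}$ and multiply by $\nu(z_i-z_j)$. With $z_i,z_k$ fixed, sum over $j$ and $l$ using the bounds on $\varrho_1,\varrho_2$ for the function $X_{ik}\Phi$. The total is at most $C\nu(\R^2)\sum_e\av{K_e(1+V_0^{\setminus e})}$, and \eqref{M} concludes the proof.
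\end{proof}

\subsection{Lower bound}\label{ss:lb}

We prove part (1) of Proposition~\ref{prop}. Fix a smooth non-increasing function $\eta$ that equals $1$ on $[0,\frac12]$ and $0$ on $[1,\infty)$. Let $Y$ be the pair operator with $\sigma=1$ and profile $(g_m/\hat g_m)\eta f_m'$. Let $U$ be the one with $\sigma=0$ and profile $U_m=-g_m\eta'/w_m$. Condition \eqref{adm} holds for $Y$ by Lemma~\ref{lem:two}. For $U$ we have
\begin{equation}\label{U}
\int|U_m|w_m=\int U_mw_m=g_m,\qquad\int U_m^2w_m\leq C4^m\beta_mg_m .
\end{equation}
Hence $U$ is small, and $P_0U_e\Phi=G_e\Phi$.

Let $\Xi=\sum_eU_e\Phi$, and let $B$ have the components
\[
B_i=\sum_{e\ni i}\pm Y_e\Phi,\qquad B_e=v_a(|z_e|)^{1/2}\sum_m\frac{g_m}{\hat g_m}f_m(|z_e|)\Pp_e^{(m)}\Phi,
\]
with the plus sign when $i$ is the smaller index in $e$. Equation \eqref{EL} with $\rho=1$, applied to $\eta u$, gives
\[
\frac{g_m}{\hat g_m}\int(2\eta f_m'u'+v_af_mu)w_m=-g_m\int\eta'u=\int U_mu\,w_m .
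\]
We apply this to the component $u\varphi_m$ of $\Theta\in\Q$ with angular momentum $m$ in $z_e$, and sum over $m$ and $e$. The result is $\langle B,A\Theta\rangle=\langle\Xi,\Theta\rangle$.

In $\|B\|^2$ only equal and adjacent pairs occur. By Lemmas \ref{lem:two} and \ref{lem:pair},
\[
\|B\|^2\leq\sum_m\frac{g_m^2}{\hat g_m}\av{V_m}+C\av M\leq\av G+C\E .
\]
For disjoint pairs $\langle U_e\Phi,U_{e'}\Phi\rangle=\av{G_eG_{e'}}$. Therefore $\|\Xi\|^2\leq C\av M+\av{W_2}\leq C\E$, which completes the proof of part (1).

\subsection{Softening the interaction}

Put $R=\sqrt a$, $r_0=R$, and $r_m=2aR_0$ for $m\geq1$. Integrating $f_m'=\hat g_m/(2w_m)$, we get for $aR_0<r\leq1$
\begin{equation}\label{tail}
1-f_0(r)\leq Cg_0\ln(1/r),\qquad 1-f_m(r)\leq2b_m(a/r)^{2m}\quad(m\geq1),
\end{equation}
and also $f_0(r_0)=\frac12+O(\eps_0)$. Thus $f_m(r_m)\geq\frac13$ for all $m$. Set
\[
t_m=\min\{1,f_m/f_m(r_m)\},\qquad\lambda_m=\hat g_m/f_m(r_m).
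\]
Let $\Pi_n$ be the projection in $L^2(\R^2)$ onto angular momentum $n\in\mathbb Z$. We define an operator $0\leq T\leq1$ and a quadratic form $\tilde v$ by
\[
T=\sum_nt_{|n|}(|z|)\,\Pi_n,\qquad
\tilde v[\psi]=\sum_n\frac{\lambda_{|n|}}{w_{|n|}(r_{|n|})}\int_{|z|=r_{|n|}}|\Pi_n\psi|^2\,ds .
\]
We write $T_e$ and $\tilde v_e$ when they act in the variable $z_e$.

By \eqref{beta}, $\lambda_mr_m/w_m(r_m)\leq C$. Hence $\tilde v$ is dominated by a radial measure of bounded mass, carried by the two circles of radii $r_0$ and $r_1$. Likewise $1-T\leq\one(|z|\leq R)$. An integration by parts, \eqref{Wm} and $2t_m'w_m\leq\lambda_m$ give the second bound in
\begin{equation}\label{diag}
\tilde v[\varphi_m]=\lambda_m\leq Cg_m,\qquad\langle\varphi_m,(1-T)\varphi_m\rangle\leq\lambda_mr_m^2\leq C\eps_mg_m .
\end{equation}
The reason for these definitions is the inequality
\begin{equation}\label{soft2}
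2\|D_{\rm rel}T\psi\|^2+\int v_a|T\psi|^2\leq2\|D_{\rm rel}\psi\|^2+\tilde v[\psi].
\end{equation}
To prove it, take first $\psi=u\varphi_m\in C_c^\infty$ with $u$ radial. Equation \eqref{EL} with $\rho=r_m$ and test function $t_m|u|^2$ gives
\[
\int\big(2|(t_mu)'|^2+v_at_m^2|u|^2\big)w_m=2\int t_m^2|u'|^2w_m+\lambda_m|u(r_m)|^2,
\]
and $t_m\leq1$. For $\psi=u\overline{\varphi_m}$ we have $\|D_{\rm rel}\psi\|^2=\int(|u'|^2+2m|u|^2)w_m$, and $T$ does not increase the extra term. Summing over the channels and using density proves \eqref{soft2}.

The next lemma is the many-body version of \eqref{soft2}. For a triple $\tau$ of particles, let $\one_\tau$ be the indicator of the configurations in which $\tau$ has diameter at most $9R$.

\begin{lemma}\label{lem:soft}
For every $\Psi_0\in\Hh$ of finite kinetic energy there is $\Psi\in\Q$ with
\begin{align}
q(\Psi)&\leq\sum_i\|D_i\Psi_0\|^2+\sum_e\tilde v_e[\Psi_0]+CR^{-2}\sum_\tau\|\one_\tau\Psi_0\|^2,\label{softq}\\
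\|\Psi-\Psi_0\|^2&\leq2\sum_e\langle\Psi_0,(1-T_e)\Psi_0\rangle+2\sum_\tau\|\one_\tau\Psi_0\|^2 .\label{softn}
\end{align}
\end{lemma}

\begin{proof}
We first construct a cutoff $\chi$; for $N=2$ take $\chi=1$. For a configuration $x$, let $d(x)$ be the smallest diameter of a triple. If $d(x)>4R$, the pairs with $|z_e|\leq2R$ are disjoint. Define $y(x)$ by moving the two particles of each such pair symmetrically towards their midpoint, until their distance is $2(|z_e|-R)_+$. On $\{d>4R\}$ this map is locally $2$-Lipschitz for the Euclidean norm of $\R^{2N}$, and $|d(y(x))-d(x)|\leq R$. On this set put
\[
\vartheta(x)=\tfrac\pi2\min\big\{1,\big(d(y(x))/R-7\big)_+\big\}.
\]
Put $\vartheta=0$ elsewhere, and $\chi=\sin\vartheta$. Then $\chi=0$ for $d\leq6R$ and $\chi=1$ for $d\geq9R$. Since $d$ is $\sqrt2$-Lipschitz, $|\nabla\vartheta|\leq C/R$.

On the disc $|z_e|\leq R$, the function $\chi$ does not depend on $z_e$. Indeed, moving $z_e$ within this disc changes $d$ by at most $R$. So if $\chi>0$ at one point of the disc, the whole disc lies in $\{d>4R\}$, and $y$ is constant on it. It follows that $\chi$ commutes with every $T_e$, and that multiplication by $\chi$ does not increase the forms $\tilde v_e$ and $1-T_e$.

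Let $\Psi_1=\chi\Psi_0$. The IMS formula for the partition $(\sin\vartheta,\cos\vartheta)$, together with the positivity of the kinetic energy, gives
\[
\sum_i\|D_i\Psi_1\|^2\leq\sum_i\|D_i\Psi_0\|^2+CR^{-2}\sum_\tau\|\one_\tau\Psi_0\|^2 .
\]
Each $T_e$ preserves the space $\mathcal L$ of functions that vanish where $\chi=0$. If $\Theta\in\mathcal L$ and $e'\sim e$, then $(1-T_e)\Theta$ vanishes for $|z_{e'}|<5R$. Thus $(1-T_{e'})(1-T_e)=0$ on $\mathcal L$ for adjacent pairs. Disjoint pairs involve different variables, so all the $T_e$ commute on $\mathcal L$. Define
\[
\Psi=\prod_eT_e\,\Psi_1 .
\]
Apply the factors one at a time. By \eqref{soft2}, applying $T_e$ lets us replace $\tilde v_e$ by $v_a(|z_e|)$ without increasing the relative energy of the pair $e$. The interaction terms of adjacent pairs are unchanged, by the support property just noted. All other terms act on variables other than $z_e$, and the contraction $T_e$ does not increase them. This proves \eqref{softq}.

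Finally, $(1-\prod_eT_e)^2\leq\sum_e(1-T_e)$ on $\mathcal L$ and $(1-\chi)^2\leq\sum_\tau\one_\tau$. These give \eqref{softn}.
\end{proof}

In the LLL, the cost of the cutoff is controlled by the pair energy.

\begin{lemma}\label{lem:three}
Let $\Theta$ be in the LLL with respect to the particles of a triple $\tau$. Then
\[
R^{-2}\|\one_\tau\Theta\|^2\leq C\sum_{e\cup\{k\}=\tau}\langle\Theta,\theta_{e,k}K_e\Theta\rangle .
\]
\end{lemma}

\begin{proof}
Fix the barycenter of $\tau$ and all other particles. Let $\zeta=(\zeta_1,\zeta_2,\zeta_3)$ be the positions relative to the barycenter. They range over a complex space of dimension two, on which $\Theta=\rme^{-|\zeta|^2/2}F(\zeta)$ with $F$ entire. Note that $\sum_{i<j}|\zeta_i-\zeta_j|^2=3|\zeta|^2$.

Suppose $\zeta$ has diameter at most $9R$. The level set of $\prod_{i<j}(\zeta_i-\zeta_j)$ through $\zeta$ is an algebraic curve. By the maximum principle on this curve, it contains a point $\zeta'$ with $|\zeta'|=1$ and $|F(\zeta)|\leq|F(\zeta')|$. The longest side of the triangle $\zeta'$ is at least $1$, and the second longest is at least $\frac12$. The product of the three sides is at most $(9R)^3$. Hence some pair $e$ has $|z_e|\leq CR^3$ at $\zeta'$.

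Use the coordinates $z=z_e$ and $u=z_k-Z_e$, in which $|\zeta|^2=\frac12|z|^2+\frac23|u|^2$, and expand $F=\sum_mz^mF_m(u)$. At $\zeta'$ we have $|u|<2$. The Cauchy--Schwarz inequality and the mean value inequality in $u$ give
\[
|F(\zeta')|^2\leq C\sum_m(CR^6)^m\int_{|u|\leq3}|F_m|^2du\leq C\sum_m\frac{(CR^6)^m}{J_m}\int|\theta_{e,k}\Pp_e^{(m)}\Theta|^2\,dz\,du .
\]
The sum of the right side over the three pairs therefore bounds $|\Theta|^2$ on the support of $\one_\tau$. This support has volume $CR^4$ in the variable $\zeta$. It remains to note that
\[
R^2(CR^6)^m=a(Ca^3)^m\leq C'\eps_m\beta_m .
\]
For $m=0$ this is clear, and for $m\geq1$ it follows from the lower bound in \eqref{beta}.
\end{proof}

\subsection{Upper bound}

We prove part (2) of Proposition~\ref{prop} in four steps.

\emph{Step 1: an energy cutoff.} The function $\Phi_>=\one(G>1)\Phi$ satisfies $\|\Phi_>\|^2\leq\|G\Phi\|^2$ and $\langle\Phi_>,K\Phi_>\rangle\leq\|G\Phi\|^2$. Replacing $\Phi$ by $\Phi-\Phi_>$ does not increase $\av G$, and it increases $\E$ at most by a constant factor. We may thus assume $\Phi=\one(G\leq1)\Phi$. We claim that then
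\begin{equation}\label{W3}
\av{W_3}\leq C\E .
\end{equation}
By \eqref{W2} for the particles outside $e$,
\[
\av{W_3}\leq\sum_e\|G_e^{1/2}G^{\setminus e}\Phi\|^2+C\av{W_2}.
\]
Insert $G^{\setminus e}\Phi=G\Phi-G_e\Phi-P_0\sum_{e'\sim e}U_{e'}\Phi$. The first term contributes $\av{G^3}\leq\|G\Phi\|^2$, and the second at most $C\av K$. In the third we drop $P_0$, which commutes with $G_e$, and apply \eqref{gauss} and Lemma~\ref{lem:pair}(2). This proves \eqref{W3}.

\emph{Step 2: the trial function.} Let $s_m(r)=f_m(\max\{r,r_m\})$ and
\[
\omega_m=1-s_m+\alpha_m\eta',
\]
with $\alpha_m\geq0$ chosen so that $\int\omega_mw_m=0$. An integration by parts, \eqref{Wm} and Lemma~\ref{lem:two} give $\int(1-s_m)w_m\leq\hat g_m$. Hence $\alpha_m\leq C4^m\beta_m$, and $\alpha_m^2/J_m\leq C\eps_mg_m$. Both $(\omega_m)$ and $(\omega_m')$ therefore satisfy \eqref{adm}. For $m\geq1$, \eqref{tail} gives
\[
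\int(1-s_m)^2w_m\leq\frac{4b_m^2a^{4m}}{J_m}\int_0^1\frac{r^{2m+1}\,dr}{\max\{r,r_m\}^{4m}}\leq C\eps_mg_m,
\]
and for $m=0$ it gives the bound $Cg_0^2$. So the pair operator $\omega_e$ with profile $(\omega_m)$ is small. Since $2s_m'w_m=\hat g_m$ on $(r_m,1)$ and $\int\eta''=0$,
\begin{equation}\label{softE}
2\int\omega_m'^2w_m+\lambda_mf_m(r_m)^2=\hat g_m+2\alpha_m^2\int\eta''^2w_m\leq g_m(1+C\eps_m).
\end{equation}

We put $\Omega=\sum_e\omega_e$ and apply Lemma~\ref{lem:soft} to
\[
\Psi_0=\Phi-\Omega\Phi .
\]
By the choice of $\alpha_m$, the function $\omega_e\Phi$ is orthogonal to all $\varphi_m(z_e)$. Disjoint pairs therefore do not contribute to $\|\Omega\Phi\|^2$, and Lemma~\ref{lem:pair}(1) gives
\begin{equation}\label{Omega}
\|\Omega\Phi\|^2\leq C\av M\leq C\av{K+W_2}.
\end{equation}
This bound does not use the cutoff of Step 1, so it can also be applied to subsystems.

\emph{Step 3: the pair terms.} Write $\Psi_0=(1-\omega_e)\Phi-\Theta_e$, where
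\[
\Theta_e=\sum_{e'\sim e}\omega_{e'}\Phi+\Omega^{\setminus e}\Phi .
\]
Let $\mathfrak b$ be either of the forms $\tilde v$ and $1-T$. We claim that
\begin{equation}\label{rest}
\sum_e\mathfrak b_e[\Theta_e]\leq C\E .
\end{equation}
For the adjacent pairs this is Lemma~\ref{lem:pair}(2). The function $\Omega^{\setminus e}\Phi$ is in the LLL with respect to $e$. By \eqref{diag}, and \eqref{Omega} for the particles outside $e$,
\[
\sum_e\mathfrak b_e[\Omega^{\setminus e}\Phi]\leq C\sum_e\|\Omega^{\setminus e}G_e^{1/2}\Phi\|^2\leq C\av{W_2+W_3}.
\]
This proves \eqref{rest}. Since $1-\omega_m=f_m(r_m)\leq1$ on $[0,r_m]$, we conclude from \eqref{diag} and \eqref{rest} that
\begin{equation}\label{A1}
\sum_e\langle\Psi_0,(1-T_e)\Psi_0\rangle\leq C\E .
\end{equation}

Next, $D_i\Psi_0=-\sum_{e\ni i}\pm\omega'_e\Phi$, where $\omega_e'$ is the pair operator with $\sigma=1$ and profile $(\omega_m')$. By Lemma~\ref{lem:pair}(1),
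\[
\sum_i\|D_i\Psi_0\|^2\leq2\sum_m\av{V_m}\int\omega_m'^2w_m+C\E .
\]
The sesquilinear form $\tilde v_e((1-\omega_e)\Phi,\,\cdot\,)$ is the scalar product with a pair operator whose profile consists of the measures $\hat g_m\delta_{r_m}/w_m(r_m)$. This profile satisfies \eqref{adm}. The form vanishes on $\Omega^{\setminus e}\Phi$, by the orthogonality in Step 2, and Lemma~\ref{lem:pair}(1) bounds the adjacent terms. Together with \eqref{rest}, this gives
\[
\sum_e\tilde v_e[\Psi_0]\leq\sum_m\lambda_mf_m(r_m)^2\av{V_m}+C\E .
\]
By \eqref{softE}, therefore,
\begin{equation}\label{A2}
\sum_i\|D_i\Psi_0\|^2+\sum_e\tilde v_e[\Psi_0]\leq\av G+C\E .
\end{equation}

\emph{Step 4: the triple terms.} We show that
\begin{equation}\label{A3}
R^{-2}\sum_\tau\|\one_\tau\Psi_0\|^2\leq C\E .
\end{equation}
For each $\tau$ write
\[
\Psi_0=\Phi-\Omega^{\setminus\tau}\Phi-\sum_{e\subset\tau}\omega_e\Phi-\sum_{i\in\tau}\sum_{k\notin\tau}\omega_{ik}\Phi .
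\]
We estimate the contributions of the four terms to \eqref{A3} separately.

By Lemma~\ref{lem:three}, the first term contributes at most $C\av M$.

By Lemma~\ref{lem:three} and the first inequality in \eqref{Omega}, the second contributes at most
\[
C\sum_e\sum_{k\notin e}\av{\theta_{e,k}K_eM^{\setminus(e\cup\{k\})}}\leq C\sum_{e\cap e'=\emptyset}\av{K_eK_{e'}(1+V_0^{\setminus(e\cup e')})}\leq C\av{W_2+W_3}.
\]
Here we applied the bounds on $\varrho_1,\varrho_2$ to $K_e^{1/2}K_{e'}^{1/2}\Phi$, with the four particles in $e\cup e'$ held fixed.

In the third term, the particle of $\tau$ outside $e$ lies in a disc of radius $9R$. The bound on $\varrho_1$ for $\omega_e\Phi$ gives a contribution of at most $C\sum_e\av{K_e(1+V_0^{\setminus e})}$.

For the fourth term use \eqref{CS} with $S=\tau$. The other two particles of $\tau$ lie within distance $9R$ of $z_i$. The bounds on $\varrho_2,\varrho_3$ for $\omega_{ik}\Phi$ give at most
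\[
CR^2\sum_e\av{K_e(1+V_0^{\setminus e}+g_0^{-2}W_2^{\setminus e})}\leq Ca\,\eps_0^{-1}\av{K+W_2+W_3}.
\]
Since $a\leq\eps_0$, \eqref{A3} follows from \eqref{M} and \eqref{W3}.

Lemma~\ref{lem:soft}, together with \eqref{Omega}, \eqref{A1}, \eqref{A2} and \eqref{A3}, now gives part (2) of Proposition~\ref{prop}. The proof of Theorem~\ref{thm1} is complete. \qed

\section{Proof of Theorem \ref{thm2}}

From now on constants may also depend on $\ell$.

\subsection{The gap at fixed particle number}\label{ss:gap}

We show that $\gamma_\ell(N)>0$. The case $\ell=1$ is closely related to a theorem of Hartz \cite{Ha} on sums of Fock spaces. In this subsection only, constants may depend on $N$.

Identify a polynomial $F$ with the corresponding element of $\B_0$, and let $S(F)^2=\sum_{m<\ell}\langle F,V_mF\rangle$. This defines a seminorm with $S(F)\leq C\|F\|$. List the linear forms $(z_i-z_j)/\sqrt2$, each repeated $\ell$ times, as $l_1,\dots,l_n$.

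Suppose $F$ is divisible by $l_1\cdots l_k$ for some $0\leq k<n$. Choose unitary coordinates $(w,y)\in\C\times\C^{N-1}$ with $w=l_{k+1}$. Grouping the factors of $l_1\cdots l_k$, we write
\[
F=w^j\prod_i\big(\tilde l_i(y)+c_iw\big)\,F_1(w,y),
\]
where $j<\ell$ and the $\tilde l_i$ are non-zero linear forms. Let $F_2$ be the same expression with $F_1(0,y)$ in place of $F_1(w,y)$. Then $F-F_2$ is divisible by $l_1\cdots l_{k+1}$.

Multiplication by $\tilde l_i$ is a creation operator, so it is bounded below. Expanding the product in $F_2$, we therefore obtain
\[
\|F_2\|\leq C\Big\|w^jF_1(0,y)\prod_i\tilde l_i(y)\Big\|=C\|\Pp_e^{(j)}F\|\leq CS(F),
\]
where $e$ is the pair belonging to $w$. In particular $S(F-F_2)\leq CS(F)$. Starting from an arbitrary polynomial $F$, after $n$ steps we reach an element of $\B_\ell$ at distance at most $CS(F)$ from $F$. Polynomials are dense, so $\gamma_\ell(N)>0$.

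\subsection{Upper bounds}

Let $\mu=\mu_\ell$, $\|\psi\|=1$ and $\Phi=\Rr_G\psi$, and write again $\av{\,\cdot\,}=\langle\Phi,\,\cdot\,\Phi\rangle$. Recall that $\av G\leq\mu$ and $\|G\Phi\|\leq\mu$.

We begin with part (3). Let $k=0$ for bosons and $k=1$ for fermions. If $\ell=k$, the bound is Theorem~\ref{thm1}. Suppose then that $\ell\geq k+2$, so that $\mu\leq a^{2k+4}$. Let $G'$, $G'_e$ and $U'_e$ be the parts of $G$, $G_e$ and $U_e$ with $m\geq k+2$. In $\langle V_k\Phi,G'\Phi\rangle$, equal pairs contribute zero and disjoint pairs contribute non-negative terms. Hence
\[
\operatorname{Re}\langle V_k\Phi,G'\Phi\rangle\geq-\Big(\sum_i\Big\|\sum_{e\ni i}\Pp_e^{(k)}\Phi\Big\|^2\Big)^{1/2}\Big(\sum_i\Big\|\sum_{e\ni i}G'_e\Phi\Big\|^2\Big)^{1/2}.
\]
The first sum is at most $\av{V_k^2+V_k}\leq2\gamma_*^{-1}\|V_k\Phi\|^2$. In the second we use $G_e'\Phi=P_0U_e'\Phi$. By \eqref{U}, \eqref{adj}, \eqref{beta} and Lemma~\ref{lem:dens}, it is at most
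\[
Ca^{2k+4}\sum_e\av{G_e(1+V_0^{\setminus e})}\leq Ca^{2k+4}\av{G+g_0^{-1}W_2}\leq Ca^{2k+4}\mu,
\]
where the last step uses \eqref{W2}. Since $|\langle V_k\Phi,G\Phi\rangle|\leq\mu\|V_k\Phi\|$, we conclude that
\begin{equation}\label{low}
g_k^2\|V_k\Phi\|^2\leq C\gamma_*^{-1}a^{2k+4}\mu .
\end{equation}
It follows that
\[
\av K\leq\eps_kg_k\gamma_*^{-1}\|V_k\Phi\|^2+a^2\av G\leq C\gamma_*^{-2}a^2\mu .
\]
By \eqref{refined}, this is the upper bound in part (3).

We turn to parts (1) and (2). Put $s=1$ in part (1) and $s=2$ in part (2). Split $G=G_<+g_\ell V_\ell+G_>$ according to the channel, and let $\Phi_\ell=\Rr_\ell\psi$. Define
\[
\mathcal X=\langle\Phi-\Phi_\ell,(1+G/\mu)(\Phi-\Phi_\ell)\rangle,\qquad\mathcal Y=\mu^{-1}\langle\Phi_\ell,G_>\Phi_\ell\rangle .
\]
Since $G_<\Phi_\ell=0$, expanding $\mathcal X$ gives $\langle\psi,(\Rr_G-\Rr_\ell)\psi\rangle=\mathcal X-\mathcal Y$. For the same reason $\av{G_<}\leq\mu\mathcal X$, and hence $\av K\leq\mu(\eps_\ell+\mathcal X)$. Thus \eqref{refined} implies
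\begin{equation}\label{XY}
|\langle\psi,(\Rr-\Rr_\ell)\psi\rangle|\leq C(\eps_\ell+\mathcal X+\mathcal Y).
\end{equation}

By \eqref{gauss} and the bound on $\varrho_1$ with one particle held fixed,
\begin{equation}\label{VN}
V_m\leq C2^mN(1+V_0)\quad\text{on }\B_0 .
\end{equation}
Therefore $\mathcal Y\leq CN\mu_{\ell+s}/\mu_\ell$. For $\ell\geq1$ we also have $\|V_\ell\Phi_\ell\|^2\leq CN\langle\Phi_\ell,V_\ell\Phi_\ell\rangle\leq CN$. To see this, bound the terms with equal or adjacent pairs by the Cauchy--Schwarz inequality. For disjoint pairs apply \eqref{VN} to $\Pp_e^{(\ell)}\Phi_\ell$, which is annihilated by $V_0^{\setminus e}$.

The equations for $\Phi$ and $\Phi_\ell$ give
\[
\mathcal X=\langle(1-P_\ell)\Phi,\psi-\kappa_\ell V_\ell\Phi_\ell\rangle-\mu^{-1}\langle\Phi-\Phi_\ell,G_>\Phi_\ell\rangle .
\]
The last term has modulus at most $(\mathcal X\mathcal Y)^{1/2}$, so
\begin{equation}\label{X}
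\mathcal X\leq C\sqrt N\,\|(1-P_\ell)\Phi\|+\mathcal Y .
\end{equation}
If $\ell<s$, then $(1-P_\ell)\Phi=0$ and $\mathcal X\leq\mathcal Y$. Otherwise
\[
\mu\mathcal X\geq\av{G_<}\geq c\,\mu_{\ell-s}\gamma_\ell(N)\|(1-P_\ell)\Phi\|^2,
\]
and \eqref{X} yields
\[
\mathcal X\leq\frac{CN\mu_\ell}{\gamma_\ell(N)\,\mu_{\ell-s}}+2\mathcal Y .
\]
Inserting these estimates in \eqref{XY} proves the upper bounds in (1) and (2), except for $\ell=2$ in (2), where $\mu_2/\mu_0$ carries an extra logarithm. In that case we use \eqref{low} instead:
\[
\|(1-P_2)\Phi\|\leq\gamma_2(N)^{-1}\|V_0\Phi\|\leq C\gamma_2(N)^{-3/2}a^4\ln(1/a).
\]
Since $\sqrt Na^4\ln(1/a)\leq Na^4+a^2$, \eqref{X} gives the required bound here too.

\subsection{Lower bounds}\label{ss:opt}

We use states made of distant clusters, with $N$ and $a$ fixed. Given one- and two-particle states, move them far apart by magnetic translations and form their symmetric or antisymmetric product. As the separation tends to infinity, scalar products of such states factorize. If the cluster states have compact support, their energies $q$ add. Compactly supported functions are dense in $\Q$, so in the variational inequality
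\begin{equation}\label{var}
\langle\psi,\Rr\psi\rangle\geq\frac{|\langle\psi,\Psi\rangle|^2}{\|\Psi\|^2+q(\Psi)/\mu}
\end{equation}
we may compute as if the clusters did not interact.

Suppose the clusters of $\psi$ lie in the LLL and each two-particle cluster has a definite relative angular momentum $\geq\ell$. By \eqref{gauss}, $\psi$ is asymptotically an eigenvector of $G$, $K$ and every $V_m$. By Section~\ref{ss:gap}, $\|(1-P_\ell)\psi\|\to0$, so $\psi$ is asymptotically an eigenvector of $\Rr_\ell$ as well. We make three choices of clusters.

\emph{One excited particle.} Take single particles, one in the second Landau level and the others in the lowest. Then $P_0\psi=0$, while \eqref{var} gives $\langle\psi,\Rr\psi\rangle\geq\mu/(\mu+4)$ in the limit. This holds for every $\mu$, and in particular $\delta_0,\Delta_0\geq c\,\eps_0$.

\emph{One pair in channel $\ell\geq1$.} Take $\mu=\mu_\ell$, one normalized LLL pair state $\phi$ with relative angular momentum $\ell$, and $N-2$ single particles in the LLL. The expectations of both $\Rr_G$ and $\Rr_\ell$ tend to $(1+\kappa_\ell)^{-1}$. To obtain $\Psi$, replace $\phi$ by $f(|z|)\phi$, where $f$ is the minimizer of \eqref{bm} for $v_a$ and $m=\ell$. Since $f=1-b_\ell(a/r)^{2\ell}$ for $r>aR_0$, we have $\|f\phi\|\leq1$ and $\langle\phi,f\phi\rangle\geq1-Ca^{2\ell}$. The Gaussian factor in $w_\ell$ lowers the energy:
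\[
q(f\phi)=\int_0^\infty(2f'^2+v_af^2)w_\ell\leq g_\ell-c\int_{aR_0}^1f'^2r^{2\ell+3}dr\leq g_\ell(1-c'\eps_\ell).
\]
As $a^{2\ell}=o(\eps_\ell)$, \eqref{var} gives $\delta_\ell,\Delta_\ell\geq c\,\eps_\ell$. With the first choice, this proves the lower bound in (3). The one in (1) follows by restriction to the bosonic or fermionic subspace.

\emph{Many pairs in channel $\ell+2$.} Take $\lfloor N/2\rfloor$ LLL pairs with relative angular momentum $\ell+2$, and one single particle if $N$ is odd. Put $t=\lfloor N/2\rfloor g_{\ell+2}/\mu_\ell$. The asymptotic eigenvalues of $G/\mu_\ell$, $K/\mu_\ell$ and $\Rr_\ell$ are $t$, $a^2t$ and $1$. By \eqref{refined},
\[
\delta_\ell\geq\frac t{1+t}-C\eps_\ell .
\]
Combined with $\delta_\ell\geq c\,\eps_\ell$, this is the lower bound in (2). The proof of Theorem~\ref{thm2} is complete. \qed

\end{document}
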